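\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\li}{\operatorname{li}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\gP}{\mathfrak P}
\newcommand{\prf}{\noindent{\bf Proof. }}
\newcommand{\rem}{\noindent{\bf Remark. }}
\newcommand{\qed}{\hbox{\rule[-2pt]{5pt}{11pt}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}
\title{On the residual order of a root of a polynomial, and Artin's conjecture in degrees three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
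Let $f$ be a monic integer polynomial of degree $n$. For a prime $p$ modulo which $f$ is irreducible, let $D_f(p)$ be the order of a root of $f$ in ${\bf F}_{p^n}^\times$. Hooley's method controls $D_f$ under the Generalized Riemann Hypothesis (GRH) only for $n\leq2$. We prove unconditionally that a non-degenerate $f$ of any degree satisfies $D_f(p)\geq p^{n/2-o(1)}$ for almost all such $p$. For $n=3,4$ we deduce from GRH that the residual index is $1$ or one large prime on a set of primes which has exactly the Artin density. If we also assume the Elliott--Halberstam conjecture for Frobenius classes, we obtain Artin's conjecture in these degrees with positive lower density: a cubic or quartic polynomial which is primitive modulo one prime $p>n+1$ is primitive modulo a positive proportion of all primes. On the same hypotheses, $D_f(p)$ falls into every residue class with at least $1-\log2$ times the predicted density.
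\end{abstract}

\section{Introduction}
Let $f\in\Z[X]$ be monic of degree $n$, and let $\PP_f$ be the set of primes $p\nmid f(0)$ modulo which $f$ is irreducible. We always suppose that $\PP_f$ is not empty. For $p\in\PP_f$ we put
$$D_f(p)=\mbox{the order of $X$ in }\bigl({\bf F}_p[X]/(f)\bigr)^\times .$$
This is also the period of every non-zero linear recurrence modulo $p$ with characteristic polynomial $f$. One calls $f$ {\it primitive} modulo $p$ when $D_f(p)=p^n-1$.

For $f=X-a$ we recover the residual order of $a\pmod p$, which is well understood under GRH. Hooley \cite{Ho1} proved Artin's conjecture, and Lenstra \cite{Le} and Murata \cite{Mu} counted the primes with a prescribed residual index. Chinen and Murata \cite{CM} then found the distribution of the order modulo $4$, and their later papers and those of Moree cover arbitrary moduli (see \cite{Mo}).

For $n=2$, Roskam \cite{Ro2} proved the analogue of Artin's conjecture under GRH. Higher degrees arise in his work on prime divisors of recurrences \cite{Ro1} and in Kitaoka's on units of cubic fields \cite{Ki}. Kimmel \cite{Km} carried Roskam's method over to larger fields, still for primes of residue degree two. As far as we know, no deduction of Artin's conjecture for a given polynomial of degree $n\geq3$ from hypotheses on the equidistribution of primes has been published. Our aim is to give one for $n=3$ and $n=4$, together with the corresponding result on residue classes.

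We want to include units, for which $D_f(p)$ is smaller for algebraic reasons. Let $\alpha$ be a root of $f$, let $L$ be the splitting field, and put $G=\Gal(L/\Q)$. Let $\Phi_d$ be the $d$-th cyclotomic polynomial and $P$ a non-constant monic divisor of $X^n-1$. We say that $f$ has {\it type $P$} if, for every $\sigma\in G$ which acts on the roots as an $n$-cycle, we have $\alpha^{P(\sigma)}=1$ and none of the numbers
\begin{equation}\label{eq:beta}
\beta_d=\alpha^{(P/\Phi_d)(\sigma)}\qquad(\Phi_d\mid P)
\end{equation}
is a root of unity. A polynomial with multiplicatively independent roots has type $X^n-1$, and a cubic with $f(0)=-1$ has type $X^2+X+1$. If $f$ has type $P$, then $D_f(p)$ divides $P(p)$, and we define the residual index by
$$I_f(p)=P(p)/D_f(p).$$

The predicted densities are obtained by looking only at the small prime factors of the index. Let $I_f(p;z)$ be the largest divisor of $I_f(p)$ composed of primes $\leq z$. For $z\geq t$, the set
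$$S(t,z;k,l)=\bigl\{p\in\PP_f\ ;\ I_f(p;z)=t,\ P(p)\equiv tl\pmod{tk}\bigr\}$$
has a natural density by Chebotarev's theorem (see Lemma \ref{lem:frob}), and it shrinks as $z$ grows. We put
$$\delta_f(t;k,l)=\lim_{z\to\infty}\dens S(t,z;k,l),$$
$$\delta_f(t)=\delta_f(t;1,0),\qquad \Delta_f(k,l)=\sum_{t\geq1}\delta_f(t;k,l).$$
Artin's heuristic predicts the density $\delta_f(t)$ for the condition $I_f(p)=t$, and the density $\Delta_f(k,l)$ for the condition $D_f(p)\equiv l\pmod k$.

Our first theorem is unconditional and holds in every degree.

\begin{thm}\label{th:uncond}
Let $f$ have type $P$, and put $h=\deg P$. Then for $K\geq1$ and $x\geq2$,
$$\sharp\bigl\{p\in\PP_f\ ;\ p\leq x,\ D_f(p)<p^{h/2}/K\bigr\}\ll_f K^{-2/h}\pi(x)+\sqrt x .$$
\end{thm}

For $n=1$ this is the familiar square root bound (see Erd\H os and Murty \cite{EM}). The classical counting argument, even in the higher rank form of Matthews \cite{Ma}, yields less than one power of $p$ for each cyclotomic factor of $P$. For $P=X^n-1$ with $n$ prime it gives the exponent $3/2-1/n$, whereas Theorem \ref{th:uncond} gives $n/2$.

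For the conditional results we put
$$r(P)=\sum_{\Phi_d\mid P}\bigl(\varphi(d)-1\bigr).$$
Thus $r(P)=0$ when $n\leq2$, and $r(P)\leq1$ when $n\leq4$.

\begin{thm}\label{th:GRH}
Assume GRH, and let $f$ have type $P$. For every $t\geq1$, the primes $p\in\PP_f$ for which
$$I_f(p)=t\,q_1\cdots q_j\quad\mbox{with $0\leq j\leq r(P)$ and primes }q_1,\dots,q_j>\sqrt p$$
have natural density $\delta_f(t)$. If $I_f(p_0)=1$ for one prime $p_0>n+1$ in $\PP_f$, then $\delta_f(1)>0$.
\end{thm}

For $n=3,4$, therefore, a single large prime is all that separates GRH from Artin's conjecture. The Elliott--Halberstam conjecture (EH) removes this prime for a positive proportion of $p$.

\begin{thm}\label{th:EH}
Assume GRH and EH. Let $f$ have type $P$ with $r(P)\leq1$. Then for all $t$, $k$ and $l$ we have
\begin{align*}
\sharp\bigl\{p\in\PP_f\ ;\ p\leq x,\ I_f(p)=t\bigr\}
 &\geq\bigl((1-\log2)\,\delta_f(t)+o(1)\bigr)\pi(x),\\
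\sharp\bigl\{p\in\PP_f\ ;\ p\leq x,\ D_f(p)\equiv l\ ({\rm mod}\ k)\bigr\}
 &\geq\bigl((1-\log2)\,\Delta_f(k,l)+o(1)\bigr)\pi(x).
\end{align*}
\end{thm}

Our main conclusion needs no assumption on the type.

\begin{thm}\label{th:artin}
Assume GRH and EH. For a monic $f\in\Z[X]$ of degree $n=3$ or $4$, the following are equivalent:

\smallskip
{\rm(i)} $f$ is primitive modulo some prime $p_0>n+1$;

{\rm(ii)} $f$ is primitive modulo infinitely many primes;

{\rm(iii)} $f$ is primitive modulo a set of primes of positive lower density.

\smallskip\noindent
If $f$ is an irreducible cubic with cyclic Galois group and $f(0)\geq2$, then {\rm(iii)} follows from GRH and the classical Elliott--Halberstam conjecture for arithmetic progressions.
\end{thm}

The two hypotheses are the following.

\begin{hyp}[GRH]
The Riemann Hypothesis holds for the Dedekind zeta function of every number field.
\end{hyp}

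\begin{hyp}[EH]
Let $M/\Q$ be a finite Galois extension with discriminant $d_M$, and $C$ a conjugacy class of its group. Let $\pi_C(x;q,a)$ count the primes $p\leq x$ with Frobenius class $C$ and $p\equiv a\pmod q$. Then for every fixed $\vartheta<1$,
$$\sum_{\substack{q\leq x^\vartheta,\ q\nmid d_M\\ q\ {\rm prime}}}\ \max_{(a,q)=1}
\left|\pi_C(x;q,a)-\frac{\sharp C}{[M:\Q]}\,\frac{\li x}{q-1}\right|=o(\pi(x)).$$
\end{hyp}

No uniformity in $M$ is required. For abelian $M$ the statement follows from the classical Elliott--Halberstam conjecture, and for small $\vartheta$ it is a theorem of Murty and Murty \cite{MM}. Proofs of GRH have very recently been announced (see \cite{ERH}). We have not checked them, and we keep GRH as a hypothesis. If they are accepted, Theorem \ref{th:GRH} is unconditional and Theorems \ref{th:EH} and \ref{th:artin} depend on EH alone. We have not been able to dispense with EH, nor to show that the sets in Theorem \ref{th:EH} have a density.

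The difficulty in degree three is the following. One must show that a large prime $q$ seldom divides $I_f(p)$, and a prime factor of $p^2+p+1$ can be as large as $p^2$. GRH deals with $q$ up to about $p^{1/2}$. Hooley's elementary argument, applied to all conjugates of $\alpha$, deals with $q$ beyond about $p^{4/3}$. The interval between them contains moduli greater than $p$, where equidistribution of primes in residue classes has no meaning. We dispose of these moduli unconditionally, in two steps. The first is a single non-zero determinant which is highly divisible by every prime with a small order. The second is a sieve on $\SL_2(\Z)$, which treats $q$ close to $p$. What is left is the interval $p^{1/2}<q<p^{1-\varepsilon}$. There EH shows that $p^2+p+1$ has on average fewer than $\log2<1$ prime factors.

Section 2 collects preliminary results. Theorem \ref{th:uncond} is proved in Section 3, and Theorems \ref{th:GRH} and \ref{th:EH} in Section 4. Section 5 contains the proof of Theorem \ref{th:artin} and some examples.

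\section{Preliminaries}
In Sections 2--4 we fix $f$ of type $P$, and implied constants may depend on $f$. The letters $p,q,\ell$ denote primes, $\zeta_m=\exp(2\pi i/m)$, and ${\rm e}(y)=\exp(2\pi iy)$. A {\it Chebotarev set defined by $M$} is a set of primes which, up to finitely many elements, consists of the primes whose Frobenius class lies in a given union of conjugacy classes of $\Gal(M/\Q)$.

Let $\sigma\in G$ be an $n$-cycle. We write $\PP_\sigma$ for the set of $p\in\PP_f$ lying below a prime $\gP$ of $L$ with Frobenius automorphism $\sigma$, and for each such $p$ we choose one $\gP$. The finitely many sets $\PP_\sigma$ cover $\PP_f$.

For $\Phi_d\mid P$, put $R_d=\Z[X]/(\Phi_d)$. Since $\beta_d^{\Phi_d(\sigma)}=1$, the number $\beta_d^\nu=\beta_d^{\nu(\sigma)}$ is well defined for $\nu\in R_d$. Every non-zero ideal of $R_d$ contains a positive integer, and $\beta_d$ is not a root of unity. Hence
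\begin{equation}\label{eq:inj}
\beta_d^\nu=1\quad\Longrightarrow\quad\nu=0\mbox{ in }R_d.
\end{equation}
For $p\in\PP_\sigma$ and $\nu\in\Z[X]$ we have
\begin{equation}\label{eq:cong}
\beta_d\equiv\alpha^{P(p)/\Phi_d(p)},\qquad \beta_d^\nu\equiv\beta_d^{\nu(p)}\pmod\gP .
\end{equation}
Let $e_d(p)$ be the order of $\beta_d$ modulo $\gP$. The first congruence shows that
\begin{equation}\label{eq:ed}
e_d(p)\mid D_f(p),\qquad e_d(p)\ \Big|\ \frac{\Phi_d(p)}{\gcd(I_f(p),\Phi_d(p))}.
\end{equation}

Let $L_m$ be the splitting field of $f(X^m)$. It contains $L(\zeta_m)$ and is unramified outside $mf(0)\disc f$.

\begin{lem}\label{lem:frob}
For $p\in\PP_f$ with $p\nmid m$, the condition $m\mid I_f(p)$ depends only on the Frobenius class of $p$ in $L_m$. In particular $S(t,z;k,l)$ is a Chebotarev set.
\end{lem}
\prf Let $\tau$ be the Frobenius automorphism of a prime $\mathfrak Q$ of $L_m$ above $p$, and let $\theta$ be a root of $f(X^m)$. Then $\theta^{P(\tau)}$ is an $m$-th root of unity, congruent to $\theta^{P(p)}$ modulo $\mathfrak Q$. So $\theta^{P(\tau)}=1$ holds for all $\theta$ if and only if $\theta^{P(p)}\equiv1$ holds for all $\theta$. The latter says that $m\mid P(p)$ and $\alpha^{P(p)/m}\equiv1$, that is, $m\mid I_f(p)$. Finally, $I_f(p;z)=t$ means that $t\mid I_f(p)$ and $tq\nmid I_f(p)$ for all $q\leq z$. \qed

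\begin{thm}[Chebotarev density theorem, GRH]\label{th:cheb}
Let $M/F$ be a Galois extension of number fields, $n_M=[M:\Q]$, and $C$ a conjugacy class of $\Gal(M/F)$. Under GRH, the number of unramified primes of $F$ of norm $\leq x$ with Frobenius class $C$ is
$$\frac{\sharp C}{[M:F]}\Bigl(\li x+O\bigl(\sqrt x\,(\log|d_M|+n_M\log x)\bigr)\Bigr),$$
with an absolute implied constant. Moreover, unconditionally,
$$\log|d_M|\leq[M:F]\log|d_F|+n_M\Bigl(\log[M:F]+\sum_{\ell\mid d_M}\log\ell\Bigr).$$
\end{thm}
\prf This is the theorem of Lagarias and Odlyzko in the form given by Serre \cite[Th\'eor\`eme 4]{Se}, together with \cite[Proposition 5]{Se}. \qed

\medskip
In the next proof we pass to a small subfield of $L_q$. This device goes back to Roskam \cite{Ro2}.

\begin{lem}\label{lem:small}
Assume GRH. Uniformly for primes $q\leq x$,
$$\sharp\bigl\{p\in\PP_f\ ;\ p\leq x,\ q\mid I_f(p)\bigr\}\ll\frac{\pi(x)}{q^2}+\sqrt x\log x .$$
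\end{lem}
\prf We may suppose that $q$ is large. If $q\mid I_f(p)$, then $q\mid\Phi_d(p)$ for some $\Phi_d\mid P$. So we may fix $\sigma$, $d$ and a root $u$ of $\Phi_d$ modulo $q$, and count only the $p\in\PP_\sigma$ with $p\equiv u\pmod q$.

Let $\Gamma=\{\beta_d^\nu\,;\,\nu\in R_d\}$. The elements of $L^\times$ with a positive power in $\Gamma$ are units outside a fixed finite set of places. They therefore form a finitely generated group, in which $\Gamma$ has finite index. As $q$ is large, it follows that $\Gamma\cap(L^\times)^q=\Gamma^q$. Choose $\nu\in\Z[X]$ congruent to $\Phi_d(X)/(X-u)$ modulo $q$, and put $\gamma=\beta_d^\nu$. By (\ref{eq:inj}), $\gamma$ is not a $q$-th power in $L$, whereas $\gamma^{\sigma-u}$ is one.

Let $F$ be the fixed field of $\sigma$, and put $M=L(\zeta_q,\theta)$ with $\theta^q=\gamma$. Then $M/F$ is Galois. The degree $n_M$ is divisible by $q$ and by $q-1$, so $[M:F]\asymp q^2$. The field $M$ is unramified outside $qf(0)\disc f$, so $\log|d_M|\ll n_M\log q$.

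Let $p$ be one of the primes to be counted. The prime $\gP\cap F$ has norm $p$. Let $\tau\in\Gal(M/F)$ be the Frobenius automorphism of a prime above $\gP$. By (\ref{eq:cong}) and (\ref{eq:ed}) we have $\gamma^{(p^n-1)/q}\equiv1\pmod\gP$. Hence
\begin{equation}\label{eq:tau}
\tau|_L=\sigma,\qquad\tau(\zeta_q)=\zeta_q^u,\qquad\tau^n=1 .
\end{equation}
At most one element of $\Gal(M/F)$ satisfies (\ref{eq:tau}). Indeed, a second one has the form $\kappa\tau$ with $\kappa\in\Gal(M/L(\zeta_q))$, say $\kappa(\theta)=\zeta_q^j\theta$. We have $\tau(\theta)=c\,\theta^u$ with $c\in L(\zeta_q)$, so both $\kappa\tau$ and $\tau\kappa$ send $\theta$ to $c\,\zeta_q^{ju}\theta^u$. Thus $\kappa$ and $\tau$ commute. Then $\kappa^n=1=\kappa^q$, and so $\kappa=1$.

Since $L(\zeta_q)/F$ is abelian, the conditions (\ref{eq:tau}) are invariant under conjugation. Theorem \ref{th:cheb} with $\sharp C=1$ now gives the result. \qed

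\medskip
We quote three further tools.

\begin{thm}[Zero estimate]\label{th:zero}
For each $g\geq1$ there is a constant $c(g)$ with the following property. Let $\Sigma$ be a finite subset of $({\bf C}^\times)^g$ containing the identity, and let $H\geq1$. Suppose that a non-zero polynomial of degree $\leq H$ in each variable vanishes at all products of $g$ elements of $\Sigma$. Then there is a proper algebraic subgroup $T$ of $({\bf C}^\times)^g$ such that $\Sigma$ meets at most $c(g)H^g$ cosets of $T$.
\end{thm}
\prf This is a special case of Philippon \cite[Th\'eor\`eme 2.1]{Ph}. \qed

\begin{thm}[Selberg's sieve]\label{th:sieve}
Suppose that, for every square free $k$, a finite family of integers has $\omega(k)Y+E_k$ members divisible by $k$. Suppose that $\omega$ is multiplicative and $0\leq\omega(\ell)\leq\min(3/\ell,\,2/3)$. Then the number of members with no prime factor below $y$ is
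$$\ll Y\prod_{\ell<y}\bigl(1-\omega(\ell)\bigr)+\sum_{k<y^2}\mu(k)^2\,3^{\sharp\{\ell\,;\,\ell\mid k\}}|E_k| .$$
\end{thm}
\prf See Halberstam and Richert \cite[Theorem 4.1]{HR}. \qed

\medskip
The third tool is the consequence of Weil's bound for Kloosterman sums \cite[Corollary 11.12]{IK} obtained by completing the sum. If $J$ is an interval of length $O(m)$, $j\in\Z$ and $\xi\in{\bf R}$, then
\begin{equation}\label{eq:weil}
\sum_{b\in J,\ (b,m)=1}{\rm e}\Bigl(\frac{j\bar b}{m}+\xi b\Bigr)\ll_\varepsilon m^{1/2+\varepsilon}(j,m)^{1/2},
\end{equation}
where a bar denotes the inverse modulo $m$. On averaging over suitable $\xi$, we see that the same bound holds when $b$ is restricted to an arithmetic progression.

\section{Proof of Theorem \ref{th:uncond}}
Everything rests on the following estimate.

\begin{prop}\label{prop:det}
Let $\sigma\in G$ be an $n$-cycle, let $\Phi_d\mid P$, and put $g=\varphi(d)$. Then for $y\geq1$,
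$$\sum_{p\in\PP_\sigma,\ e_d(p)\leq y}\log p\ll y^{2/g}.$$
\end{prop}

Multiplying together the numbers $\beta_d^\nu-1$ gives only the bound $y^{1+1/g}$. We use instead an interpolation determinant of the kind introduced by Laurent \cite{La}. Its divisibility is exploited at many primes at once, as in Salberger's version \cite{Sa} of Heath-Brown's determinant method \cite{HB}.

\medskip
\prf Write $\beta=\beta_d$. For a positive integer $H$, put $N=H^g$ and
$${\cal B}(H)=\bigl\{\mu_0+\mu_1X+\dots+\mu_{g-1}X^{g-1}\ ;\ \mu_j\in\Z,\ 0\leq\mu_j<H\bigr\}\subset R_d .$$
Fix a positive integer $A$ with $A^g>c(g)$, and consider the matrix
$$\bigl(\beta^{\mu\nu}\bigr),\qquad\mbox{with rows }\mu\in{\cal B}(H)\mbox{ and columns }\nu\in{\cal B}(gAH).$$

\medskip
\noindent{\bf 1$^\circ$ The matrix has rank $N$.}

\smallskip
Define a homomorphism ${\bf y}:R_d\to({\bf C}^\times)^g$ by
$${\bf y}(\nu)=\bigl(\beta^{\nu},\beta^{\nu X},\dots,\beta^{\nu X^{g-1}}\bigr).$$
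The monomial $Y_0^{\mu_0}\cdots Y_{g-1}^{\mu_{g-1}}$ takes the value $\beta^{\mu\nu}$ at ${\bf y}(\nu)$. A linear relation between the rows would therefore give a non-zero polynomial, of degree $<H$ in each variable, which vanishes at all products of $g$ elements of $\Sigma={\bf y}({\cal B}(AH))$.

Let $T$ be the subgroup provided by Theorem \ref{th:zero}. Since $(AH)^g>c(g)H^g$, there are $\nu\ne\nu'$ in ${\cal B}(AH)$ with ${\bf y}(\nu-\nu')\in T$. A proper algebraic subgroup lies in the kernel of a non-trivial character. Hence $\beta^{\mu(\nu-\nu')}=1$ for some non-zero $\mu\in R_d$. This contradicts (\ref{eq:inj}), because $R_d$ is an integral domain.

\medskip
\noindent{\bf 2$^\circ$ The size of a minor.}

\smallskip
Choose a positive integer $w$ such that $w\beta$ and $w\beta^{-1}$ are algebraic integers. There is an integer $E\ll H^2$ such that, for every entry of the matrix, the absolute values of the coordinates of $\mu\nu$ in the basis $1,X,\dots,X^{g-1}$ add up to at most $E$. So each $w^E\beta^{\mu\nu}$ is an integer of $L$, and all its conjugates have absolute value at most $\exp(O(H^2))$.

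By 1$^\circ$, the matrix $(w^E\beta^{\mu\nu})$ has a non-zero minor $\Theta$ of order $N$. Expanding it, we find
\begin{equation}\label{eq:size}
\log|N_{L/\Q}\Theta|\ll N\log N+NH^2\ll NH^2 .
\end{equation}

\medskip
\noindent{\bf 3$^\circ$ The divisibility of the minor.}

\smallskip
Let $p\in\PP_\sigma$. By (\ref{eq:cong}) we have $\beta^{\mu\nu}\equiv\beta^{\mu(p)\nu(p)}\pmod\gP$. Modulo $\gP$, the row $\mu$ thus depends only on $\mu(p)$ modulo $e_d(p)$. In each class of congruent rows we subtract one row from all the others. This produces at least $N-e_d(p)$ rows with all entries in $\gP$, and so $\gP^{N-e_d(p)}\mid\Theta$ whenever $e_d(p)\leq N$.

Now take $H=\lceil(2y)^{1/g}\rceil$, so that $N\geq2y$. Every $p\in\PP_\sigma$ with $e_d(p)\leq y$ divides the non-zero integer $N_{L/\Q}\Theta$ to a power at least $N/2$. By (\ref{eq:size}), the sum of $\log p$ over these primes is $\ll H^2\ll y^{2/g}$. \qed

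\medskip
\noindent{\bf Proof of Theorem \ref{th:uncond}.}
For $d\ne d'$, the greatest common divisor of $\Phi_d(p)$ and $\Phi_{d'}(p)$ divides the resultant of the two polynomials, so it is bounded. By (\ref{eq:ed}) we get
$$D_f(p)\gg\prod_{\Phi_d\mid P}e_d(p).$$
Recall that $\sum_{\Phi_d\mid P}\varphi(d)=h$. If $p\leq x$ and $D_f(p)<p^{h/2}/K$, it follows that
$$e_d(p)\ll\bigl(xK^{-2/h}\bigr)^{\varphi(d)/2}$$
for at least one $d$. By Proposition \ref{prop:det}, the sum of $\log p$ over these primes is $\ll xK^{-2/h}$. Hence $O(K^{-2/h}\pi(x))$ of them exceed $\sqrt x$. \qed

\begin{cor}\label{cor:gcd}
For all but $o(\pi(x))$ primes $p\leq x$ in $\PP_f$, we have
$$\gcd\bigl(I_f(p),\Phi_d(p)\bigr)\leq x^{\varphi(d)/2}\log x\qquad\mbox{for every }\Phi_d\mid P .$$
\end{cor}
\prf If the inequality fails for some $d$, then $e_d(p)\ll x^{\varphi(d)/2}/\log x$ by (\ref{eq:ed}). By Proposition \ref{prop:det}, the sum of $\log p$ over such primes is $o(x)$. \qed

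\section{Proof of Theorems \ref{th:GRH} and \ref{th:EH}}
We divide the argument into three parts. Part I uses GRH and proves Theorem \ref{th:GRH}. Part II is unconditional and bounds the contribution of prime factors close to $p$. Part III brings in EH and proves Theorem \ref{th:EH}.

\bigskip
\noindent{\bf Part I. The shape of the index.}

\medskip
We follow Hooley's division of the range \cite{Ho1}. Put $x_1=\sqrt x/\log^3x$ and $x_2=\sqrt x\log^2x$, and fix $z\geq1$. By Lemma \ref{lem:small}, the number of $p\leq x$ in $\PP_f$ whose index has a prime factor in $(z,x_1]$ is $\ll\pi(x)/z+x/\log^2x$.

If $q\mid I_f(p)$, then $p^n\equiv1\pmod q$, so $p$ lies in one of at most $n$ classes modulo $q$. By the Brun--Titchmarsh inequality, the primes $q\in(x_1,x_2]$ contribute
$$\ll\frac{x}{\log x}\sum_{x_1<q\leq x_2}\frac1q\ll\frac{x\log\log x}{\log^2x}.$$
Hence there is a constant $C_f$, independent of $z$, such that
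\begin{equation}\label{eq:middle}
\sharp\bigl\{p\in\PP_f\ ;\ p\leq x,\ q\mid I_f(p)\mbox{ for some }q\in(z,x_2]\bigr\}\leq\Bigl(\frac{C_f}{z}+o(1)\Bigr)\pi(x).
\end{equation}

Call a prime $p\leq x$ in $\PP_f$ {\it ordinary} if it is not counted in (\ref{eq:middle}) and satisfies the inequalities of Corollary \ref{cor:gcd}. For an ordinary $p$, all prime factors of $I_f(p)/I_f(p;z)$ exceed $x_2$. When $x$ is large, each of them divides exactly one of the factors $\Phi_d(p)$ of $P(p)$. The product of those which belong to a given $d$, taken with multiplicity, divides $\gcd(I_f(p),\Phi_d(p))$. This product is therefore at most
\begin{equation}\label{eq:large}
x^{\varphi(d)/2}\log x<x_2^{\varphi(d)},
\end{equation}
and it has at most $\varphi(d)-1$ prime factors.

\medskip
\noindent{\bf Proof of Theorem \ref{th:GRH}.}
Let $S$ be the set described in the theorem, and let $z\geq t$. We have just seen that every ordinary prime of $S(t,z;1,0)$ belongs to $S$. So the lower density of $S$ is at least $\dens S(t,z;1,0)-C_f/z$. Conversely, every $p\in S$ with $p>z^2$ belongs to $S(t,z;1,0)$. Letting $z\to\infty$, we obtain $\dens S=\delta_f(t)$. The assertion on positivity is proved in Section 5. \qed

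\bigskip
\noindent{\bf Part II. Prime factors of size about $p$.}

\medskip
In this part $\phi(X)=X^2+sX+1$, with $s\in\{-1,0,1\}$, is one of the three quadratic cyclotomic polynomials. Let $\rho(\ell)$ be its number of roots modulo $\ell$. By Mertens' theorem for arithmetic progressions,
\begin{equation}\label{eq:mertens}
\sum_{\ell\leq y}\frac{\rho(\ell)}{\ell}=\log\log y+\mbox{const}+o(1).
\end{equation}

\begin{prop}\label{prop:sieve}
Uniformly for $x^{9/10}\leq Q\leq x^{11/10}$, the number of pairs of primes $(p,q)$ with $p\leq x$, $Q<q\leq2Q$ and $q\mid\phi(p)$ is $O(x/\log^2x)$.
\end{prop}

The passage from quadratic congruences to Kloosterman sums is due to Hooley \cite{Ho2}. Here we have to sift the modulus and the root together.

\medskip
\prf

\noindent{\bf 1$^\circ$ A parametrization by matrices.}

\smallskip
Let $\zeta$ be a root of $\phi$. The ring $\Z[\zeta]$ is a principal ideal domain, and the ideal $(q,p-\zeta)$ has norm $q$. So we can write
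$$p-\zeta=(a+b\zeta)(c+d\zeta^{-1}),\qquad|a+b\zeta|^2=q,$$
with integers $a,b,c,d$. (In this proof $d$ is not a cyclotomic index.) Since $\zeta^{-1}=-s-\zeta$, comparing coefficients gives
$$ad-bc=1,\qquad q=A:=a^2-sab+b^2,\qquad p=B:=ac+bd-sad .$$

The coordinate $a$ is a real linear form in $a+b\zeta$ of norm $1/|{\rm Im}\,\zeta|\in[1,2/\sqrt3]$, and likewise for the other three coordinates. The ring has at least four units. After moving a unit from one factor to the other, we may thus assume that $a\geq\sqrt{q/2}$. Put $U=\sqrt Q$ and $V=x/U$. Then our matrix lies in
$${\cal M}=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\Z)\ ;\ \frac U2<a\leq2U,\ |b|\leq2U,\ |c|\leq2V\right\}.$$
The matrix determines the pair $(p,q)$, and $p,q\gg\sqrt Q$. It is therefore enough to bound the number of matrices in $\cal M$ for which $AB$ has no prime factor below $y=x^{1/100}$.

\medskip
\noindent{\bf 2$^\circ$ The distribution of $\cal M$ in residue classes.}

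\smallskip
Let $k$ be square free, and let $a_0,b_0,c_0,d_0$ be integers with $a_0d_0-b_0c_0\equiv1\pmod k$. We claim that the number of matrices in $\cal M$ with $(a,b,c,d)\equiv(a_0,b_0,c_0,d_0)\pmod k$ is
\begin{equation}\label{eq:equi}
\frac{Y}{\sharp\SL_2(\Z/k\Z)}+O(kx^{5/6}),\qquad\mbox{where }Y=\frac{96\log4}{\pi^2}\,x .
\end{equation}

Fix $a\equiv a_0\pmod k$, and put
$$k_1=(a,k),\qquad k_2=k/k_1,\qquad m=ak_1,\qquad w=ad_0-1 .$$
Both $k_2$ and $w$ are prime to $m$, and $b_0$ is prime to $k_1$. A pair $(b,c)$ extends to a matrix of $\SL_2(\Z)$ in the given class exactly when $b\equiv b_0$ and $c\equiv c_0\pmod k$, and $bc\equiv w\pmod{ak}$. Since $b_0c_0\equiv w\pmod k$, these conditions are equivalent to
$$b\equiv b_0\pmod k,\qquad c\equiv c_0\pmod{k_2},\qquad bc\equiv w\pmod m .$$
Write $c=c_0+k_2v$. Then $v$ runs over an interval of length $4V/k_2$, and the last condition becomes
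$$(b,m)=1,\qquad v\equiv\bar k_2(w\bar b-c_0)\pmod m .$$

We detect this congruence by the additive characters modulo $m$. For a frequency $j$ with $0<|j|\leq m/2$, the sum over $v$ is $O(m/|j|)$. The sum over $b$ is $O(m^{1/2+\varepsilon}(j,m)^{1/2})$ by (\ref{eq:weil}), as $U\leq2m$. With the normalizing factor $1/m$, the non-zero frequencies contribute $O(m^{1/2+2\varepsilon})$ in all. The zero frequency contributes
$$\frac1m\Bigl(\frac{4V}{k_2}+O(1)\Bigr)\Bigl(\frac{4U}{k}\,\lambda(a)+O(a^\varepsilon)\Bigr)
=\frac{16x}{k^2}\,\frac{\lambda(a)}a+O\Bigl(\Bigl(1+\frac VU\Bigr)U^\varepsilon\Bigr),$$
where
$$\lambda(a)=\prod_{\ell\mid a,\ \ell\nmid k}\Bigl(1-\frac1\ell\Bigr)=\sum_{j\mid a,\ (j,k)=1}\frac{\mu(j)}{j}.$$

It remains to sum over $a$. We have
\begin{align*}
\sum_{\substack{U/2<a\leq2U\\ a\equiv a_0\ ({\rm mod}\ k)}}\frac{\lambda(a)}a
&=\sum_{\substack{j\leq2U\\(j,k)=1}}\frac{\mu(j)}j\Bigl(\frac{\log4}{jk}+O\Bigl(\frac1U\Bigr)\Bigr)\\
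&=\frac{\log4}{k}\prod_{\ell\nmid k}\Bigl(1-\frac1{\ell^2}\Bigr)+O\Bigl(\frac{\log x}{U}\Bigr).
\end{align*}
As $\sharp\SL_2(\Z/k\Z)=k^3\prod_{\ell\mid k}(1-\ell^{-2})$, this yields the main term of (\ref{eq:equi}). The total error is
$$\ll kU^{3/2+2\varepsilon}+(U+V)x^\varepsilon\ll kx^{5/6}$$
for small $\varepsilon$, because $U,V\leq x^{11/20}$ and $33/40<5/6$.

\medskip
\noindent{\bf 3$^\circ$ The sieve.}

\smallskip
Let $\omega(k)$ be the proportion of $\SL_2(\Z/k\Z)$ on which $AB=0$. This function is multiplicative. In $\SL_2({\bf F}_\ell)$, the first row satisfies $A=0$ with probability $\rho(\ell)/(\ell+1)$. For a fixed first row, the second row runs over $(c+ja,\,d+jb)$ with $j\in{\bf F}_\ell$, and $B$ changes into $B+jA$. Hence
$$1-\omega(\ell)=\Bigl(1-\frac{\rho(\ell)}{\ell+1}\Bigr)\Bigl(1-\frac1\ell\Bigr).$$
Since $\rho(\ell)\leq2$ and $\rho(2)\leq1$, we have $\omega(\ell)\leq\min(3/\ell,\,2/3)$.

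By (\ref{eq:equi}), the number of matrices in $\cal M$ with $k\mid AB$ is $\omega(k)Y+O(k^4x^{5/6})$. Theorem \ref{th:sieve} and (\ref{eq:mertens}) now give the bound
$$\ll\frac{x}{\log^2y}+y^{11}x^{5/6}\ll\frac{x}{\log^2x}.\ \qed$$

\bigskip
\noindent{\bf Part III. Removal of the last prime factor.}

\begin{prop}\label{prop:main}
Assume GRH, and let $r(P)\leq1$. Let $S\subset\PP_f$ be a Chebotarev set, defined by a field for which EH holds. Suppose that $I_f(p;z)=t$ for all $p\in S$. Then the lower density of $\{p\in S\,;\,I_f(p)=t\}$ is at least
$$(1-\log2)\dens S-C_f/z .$$
\end{prop}
\prf Let $p\in S$ be ordinary, and suppose that $I_f(p)\ne t$. By (\ref{eq:large}), no prime factor of $I_f(p)/t$ belongs to a linear factor of $P$. If $r(P)=0$, there is thus no such $p$, and (\ref{eq:middle}) and Corollary \ref{cor:gcd} finish the proof. If $r(P)=1$, then $P$ has exactly one non-linear irreducible factor $\phi$, which is quadratic. By (\ref{eq:large}), $\phi(p)$ has a prime factor
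$$q\in(x_2,\ x\log x].$$

Fix $0<\varepsilon<1/10$. By EH and (\ref{eq:mertens}), the number of $p\leq x$ in $S$ having such a factor $q\leq x^{1-\varepsilon}$ is at most
$$\dens S\cdot\li x\sum_{x_2<q\leq x^{1-\varepsilon}}\frac{\rho(q)}{q-1}+o(\pi(x))
\leq\bigl(\log2\cdot\dens S+o(1)\bigr)\pi(x).$$
The interval $(x^{1-\varepsilon},x\log x]$ is covered by $O(\varepsilon\log x)$ dyadic intervals when $x$ is large. By Proposition \ref{prop:sieve}, the factors $q$ in this interval account for $O(\varepsilon\pi(x))$ primes $p$, with an absolute implied constant. At most $(C_f/z+o(1))\pi(x)$ primes $p\leq x$ in $\PP_f$ fail to be ordinary. We let $x\to\infty$ and then $\varepsilon\to0$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:EH}.}
Apply Proposition \ref{prop:main} to $S=S(t,z;k,l)$, and let $z\to\infty$. If $p\in S$ and $I_f(p)=t$, then $D_f(p)=P(p)/t\equiv l\pmod k$. So the set
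\begin{equation}\label{eq:tkl}
\bigl\{p\in\PP_f\ ;\ I_f(p)=t,\ D_f(p)\equiv l\pmod k\bigr\}
\end{equation}
has lower density at least $(1-\log2)\delta_f(t;k,l)$. The case $k=1$ is the first assertion. The sets (\ref{eq:tkl}) are disjoint for distinct $t$. Summing over $t\leq T$ and letting $T\to\infty$, we obtain the second. \qed

\medskip
\rem A different hypothesis would give exact densities for $n=3,4,6$. Suppose that the term $\sqrt x\log x$ in Lemma \ref{lem:small} may be replaced by $x^{1/2+\eta}q^{-1/2}$ for every $\eta>0$. (Murty, Murty and Wong \cite{MMW} derive savings of this size from a pair correlation hypothesis.) Then (\ref{eq:middle}) extends to all $q\leq x^{1-\varepsilon}$. For these degrees $\varphi(d)\leq2$, so Corollary \ref{cor:gcd} and Proposition \ref{prop:sieve} dispose of all larger $q$. Hence $I_f(p)=I_f(p;z)$ outside a set of upper density $O(1/z)$, and (\ref{eq:tkl}) has density exactly $\delta_f(t;k,l)$.

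\section{Proof of Theorem \ref{th:artin} and Examples}
We first give a criterion for positivity. Let $m_0$ be the product of the primes which are at most $n+1$ or divide $f(0)\disc f$.

\begin{lem}\label{lem:pos}
Assume GRH, and let $f$ have type $P$. Let $S_0\subset\PP_f$ be a Chebotarev set of positive density, defined by a field $M_0$ which is unramified outside $m_0$. Suppose that $(I_f(p),m_0)=1$ for all $p\in S_0$. Then $\delta_f(1)>0$.

If in addition $r(P)\leq1$ and EH holds for all the fields $M_0(\zeta_W)$, then the primes with $I_f(p)=1$ have positive lower density.
\end{lem}
\prf Let $W$ be the product of the primes $q\leq z$ with $q\nmid m_0$, and put
$$S=\bigl\{p\in S_0\ ;\ (p^n-1,W)=1\bigr\}.$$
Then $I_f(p;z)=1$ on $S$. The fields $M_0$ and $\Q(\zeta_W)$ have no ramified prime in common, so they are linearly disjoint. Every $q\mid W$ satisfies $q-1>n$. Therefore
$$\dens S\geq\dens S_0\prod_{q\mid W}\Bigl(1-\frac n{q-1}\Bigr)\gg\frac{\dens S_0}{(\log z)^n}.$$
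Fix $z$ so large that $(1-\log2)\dens S>C_f/z$. By (\ref{eq:middle}) we have $\delta_f(1)\geq\dens S-C_f/z>0$. The second assertion follows from Proposition \ref{prop:main}. \qed

\medskip
Suppose that $p_0\in\PP_f$, $p_0>n+1$ and $I_f(p_0)=1$. Then $p_0\nmid m_0$. By Lemma \ref{lem:frob}, we may take for $S_0$ the primes $p\nmid m_0$ with the same Frobenius class in $L_{m_0}$ as $p_0$. Thus $\delta_f(1)>0$, which completes the proof of Theorem \ref{th:GRH}.

\medskip
\noindent{\bf Proof of Theorem \ref{th:artin}.}
Clearly (iii) implies (ii), and (ii) implies (i). Assume (i). By Theorems \ref{th:GRH} and \ref{th:EH}, statement (iii) will follow once we know that $f$ has type $X^n-1$.

Let $\sigma$ be the Frobenius automorphism of a prime $\gP_0$ of $L$ above $p_0$, and form the numbers (\ref{eq:beta}) with $P=X^n-1$. By (\ref{eq:cong}), $\beta_d$ has order $\Phi_d(p_0)$ modulo $\gP_0$. Suppose that $\beta_d$ is a root of unity, of order $w$. Then $w\geq\Phi_d(p_0)$. The group $G$ is $C_3$, $S_3$, $C_4$, $S_4$ or the dihedral group of order $8$. Its largest abelian quotient has order at most $4$, so $\varphi(w)\leq4$ and $w\leq12$. This excludes $d=3$ and $d=4$. For $d=1$ the number $\beta_1$ is rational, so $w\leq2<p_0-1$, and this case is excluded too.

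There remains the case $n=4$, $d=2$. Here $w\geq p_0+1\geq8$, so $\varphi(w)>2$. This is impossible for $G=S_4$, whose largest abelian quotient has order $2$. For the other two groups, write $\alpha_j=\alpha^{\sigma^j}$, so that $\beta_2=\alpha_1\alpha_3/(\alpha_0\alpha_2)$. These groups preserve the partition of the roots into $\{\alpha_0,\alpha_2\}$ and $\{\alpha_1,\alpha_3\}$. So $\beta_2$ has degree at most $2$, and again $\varphi(w)\leq2$.

In each of the five groups, every $n$-cycle is conjugate to $\sigma$ or to $\sigma^{-1}$. Passing to such an element replaces $\beta_d$ by a conjugate of $\beta_d^{\pm1}$. Hence $f$ has type $X^n-1$, and (iii) holds.

Finally, let $f$ be a cyclic cubic with $f(0)\geq2$. Then $\beta_1=-f(0)$ is not a root of unity. The number $\beta_3=\alpha^{\sigma-1}$ is real, has norm $1$, and differs from $1$, so it is not a root of unity either. Thus $f$ has type $X^3-1$.

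Let $m$ be a common multiple of $m_0$, $4f(0)$ and the conductor of $L$, with the same prime factors as $m_0$. Choose $b\in(\Z/m\Z)^\times$ whose order is a power of $3$ and whose image in $G$ is not trivial. Let $S_0$ be the set of primes $p\equiv-b\pmod m$. These primes lie in $\PP_f$. They have even order modulo each odd $q\mid m_0$, so $q\nmid p^3-1$. The quadratic character attached to the negative integer $-f(0)$ takes the value $-1$ at $-b$. Hence, in ${\bf F}_p[X]/(f)$,
$$X^{(p^3-1)/2}=(-f(0))^{(p-1)/2}=-1,$$
and $I_f(p)$ is odd. So Lemma \ref{lem:pos} applies with $M_0=\Q(\zeta_m)$, and EH is needed only for cyclotomic fields. \qed

\medskip
\noindent{\bf Example 1.} The polynomial $X^3+6X^2+9X+3$ arises from $X^3-3X+1$ by the substitution $X\mapsto X+2$, so it is a cyclic cubic. Under GRH and the classical Elliott--Halberstam conjecture, it is primitive modulo a positive proportion of all primes.

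\medskip
\noindent{\bf Example 2.} The polynomial $X^3+3X+2$ has no root modulo $5$. Its roots in ${\bf F}_{125}$ have norm $3$, which generates ${\bf F}_5^\times$. Since $124=4\cdot31$, the polynomial is primitive modulo $5$, and Theorem \ref{th:artin} applies.

The restriction on $p_0$ cannot be omitted. The polynomial $X^3+2X+1$ is primitive modulo $3$. Its roots have norm $-1$, so it is primitive modulo no larger prime.

\medskip
\noindent{\bf Example 3.} The Tribonacci numbers have the characteristic polynomial $f=X^3-X^2-X-1$, of type $X^2+X+1$. The set $\PP_f$ has density $1/3$, and for $p\in\PP_f$ the period of the sequence modulo $p$ is $D_f(p)$. We have $5\in\PP_f$, and $I_f(5)=1$ because $31$ is prime. Our results give the following.

\smallskip
(a) Unconditionally, the period exceeds $p/\psi(p)$ for almost all $p\in\PP_f$, whenever $\psi(p)\to\infty$.

(b) Under GRH, for a positive proportion of primes, the period is $p^2+p+1$ or the quotient of this number by one prime greater than $\sqrt p$.

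(c) Under GRH and EH, the period equals $p^2+p+1$ for a positive proportion of primes.

\end{document}
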